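\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lm}[thr]{Lemma}
\newtheorem{pr}[thr]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thr]{Remark}

\begin{document}

\title[Connected representatives of the canonical class]
{Connected symplectic representatives of the canonical class: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vidussi's theorem that the canonical class of the
simply connected symplectic $4$-manifolds built by Fintushel and Stern has
connected as well as disconnected symplectic representatives. The components of
the Fintushel--Stern surface can be placed so that consecutive ones cross along
a circle, and each crossing can then be either pulled apart or smoothed.
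\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}

By work of Taubes \cite{Ta}, and of Donaldson and Smith \cite{DS}, the
canonical class of a closed symplectic $4$-manifold with $b_+>1$ is Poincar\'e
dual to an embedded symplectic surface. Their arguments leave open how many
components this surface has.

Fintushel and Stern \cite{FS3} showed that the components can be prescribed.
Given integers $g_1,\dots,g_m\geq 2$, repetitions allowed, they build a minimal,
simply connected symplectic $4$-manifold $X=X(g_1,\dots,g_m)$ in which $K_X$ is
represented by $m$ disjoint connected symplectic surfaces of genera
$g_1,\dots,g_m$. They asked whether such a list of genera is an invariant of the
symplectic manifold. (If tori are allowed, elliptic surfaces already show that
it is not \cite{FS2,Sm,V1}.) Vidussi \cite{V2} answered the question by finding
a connected representative of $K_X$ in the same manifolds, and noted that every
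intermediate number of components occurs as well. We prove his theorem in the
following form.

\begin{thr}\label{main}
Let $g_1,\dots,g_m\geq2$ and $X=X(g_1,\dots,g_m)$. For every division of
$\{1,\dots,m\}$ into nonempty intervals $I_1,\dots,I_k$, the class $K_X$ is
represented by an embedded symplectic surface with exactly $k$ components, of
genera
\[
1+\sum_{i\in I_j}(g_i-1),\qquad j=1,\dots,k.
\]
In particular $K_X$ has a representative with components of genera
$g_1,\dots,g_m$, and a connected one of genus $\sum g_i-m+1$.
\end{thr}

All these surfaces are symplectic for one and the same form on $X$. Taking every
$g_i$ equal to $2$, we get a single manifold that realizes every list of genera
$h_1,\dots,h_k\geq2$ with $\sum(h_j-1)=K_X^2$, an equality which the adjunction
formula imposes in any case.

The proof in \cite{V2} presents elliptic surfaces by link surgery in order to
produce a new symplectic torus in the class $[F]+[R]$, where $F$ is a fiber and
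$R$ a rim torus. An induction then carries connected and disconnected
representatives of two classes, $K$ and $K+[R]$, through all the fiber sums and
blowdowns. We need no link surgery, no new torus and no auxiliary class. We run
the construction of Fintushel and Stern once, with their own tori, but we do not
keep those tori disjoint. This yields a chain of $m$ surfaces in $X$, each
crossing the next along a circle. Near the circle the picture is $S^1$ times a
crossing of two arcs, and all the representatives in the theorem come from
resolving these crossings.

The idea of joining a fiber to a rim torus is Vidussi's, and he points out that
his torus can be viewed as their circle sum. The smoothing we use is a
symplectic case of the circle sum of B.-H.~Li and T.-J.~Li \cite{LL}, and is
close to the braiding constructions of \cite{FS2,Sm,ADK}. The simplification
lies in making the components cross and smoothing them last, in the finished
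manifold. As in \cite{V2}, the construction of $X$ and of its disconnected
representative is taken from \cite{FS3}; we state what we use in
Proposition~\ref{block} and Theorem~\ref{fs}.

\medskip
{\bf Organization of the paper:} Section~\ref{cross} proves the local lemma on
crossings. Section~\ref{neck} places the building blocks of \cite{FS3} in
coordinates. Section~\ref{constr} recalls how they are assembled and proves
Theorem~\ref{main}. Throughout, symplectic surfaces are oriented by the
symplectic form, and we identify classes with their Poincar\'e duals.

\section{Symplectic surfaces crossing along a circle}\label{cross}

We say that two embedded surfaces $\Sigma,\Sigma'$ in a $4$-manifold
\emph{cross} along a circle $\gamma$ if $\gamma$ has a neighborhood
$S^1\times B^3$, with coordinates $(x,u,v,w)$, in which
\[
\Sigma=\{v=w=0\},\qquad \Sigma'=\{u=w=0\},\qquad \gamma=\{u=v=w=0\}.
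\]
This is a smooth condition: nothing is asked of the symplectic form in these
coordinates.

\begin{lm}\label{sew}
Let $\Sigma,\Sigma'$ be closed, connected, embedded symplectic surfaces in
$(X,\omega)$, of genera $g,g'$, which cross along a circle $\gamma$ and are
otherwise disjoint. Suppose that $\Sigma'\setminus\gamma$ is connected. By a
change supported in any given neighborhood of $\gamma$ we can turn
$\Sigma\cup\Sigma'$ into either of the following:
\begin{enumerate}
\item two disjoint symplectic surfaces, isotopic to $\Sigma$ and $\Sigma'$;
\item a connected embedded symplectic surface of genus $g+g'-1$ in the class
$[\Sigma]+[\Sigma']$.
\end{enumerate}
\end{lm}

\begin{proof}
For (1), replace $\Sigma'$ in the chart by $\{u=0,\ w=\epsilon\rho(v)\}$, where
$\rho$ is a bump function of small support with $\rho(0)=1$. This surface misses
$\Sigma$, and it is symplectic for small $\epsilon>0$.

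For (2), note that $\omega(\partial_x,\partial_u)$ and
$\omega(\partial_x,\partial_v)$ do not vanish on $\gamma$, because $\Sigma$ and
$\Sigma'$ are symplectic. After changing the signs of $u$ and $v$ if necessary,
and shrinking $B^3$, both functions are positive on the whole chart. Hence, if
$c$ is a regular arc in the disk $\{w=0\}\subset B^3$ along which $u$ and $v$
are nondecreasing, then
\[
\omega(\partial_x,\dot c)=\dot u\,\omega(\partial_x,\partial_u)
+\dot v\,\omega(\partial_x,\partial_v)>0,
\]
and the annulus $S^1\times c$ is symplectic.

In the chart, $\Sigma\cup\Sigma'$ is $S^1$ times the two coordinate axes of this
disk. Replace the axes by the two disjoint arcs obtained by rounding the corners
of the second and fourth quadrants, as in Figure~\ref{fig}. Both $u$ and $v$ are
nondecreasing along these arcs, so we get an embedded symplectic surface. Its
class is $[\Sigma]+[\Sigma']$, since the old and new arcs differ by a boundary
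in the disk.

The new surface is obtained by cutting $\Sigma$ and $\Sigma'$ along $\gamma$ and
gluing each boundary circle of the first to one of the second. Every component
of $\Sigma\setminus\gamma$ is thus attached to the connected surface
$\Sigma'\setminus\gamma$, so the result is connected. Its Euler characteristic
is $\chi(\Sigma)+\chi(\Sigma')$, which gives the genus.
\end{proof}

\begin{figure}[h]
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(220,76)
\put(10,35){\vector(1,0){70}}
\put(45,0){\vector(0,1){70}}
\put(76,25){$u$}
\put(49,66){$v$}
\put(102,32){$\longrightarrow$}
\put(140,35){\line(1,0){20}}
\qbezier(160,35)(175,35)(175,50)
\put(175,50){\vector(0,1){20}}
\put(175,0){\line(0,1){20}}
\qbezier(175,20)(175,35)(190,35)
\put(190,35){\vector(1,0){20}}
\end{picture}
\end{center}
\caption{The smoothing in the disk $\{w=0\}$.}
\label{fig}
\end{figure}

\section{Spheres and tori in the neck of $E(n)$}\label{neck}

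For $n\geq2$, write the elliptic surface $E(n)$ as the fiber sum of $E(n-1)$ and
$E(1)$. The summands are joined by a neck
\[
N=(\R/\Z)^3\times[-1,1]
\]
with coordinates $(x,y,z,r)$. Here $(x,y)$ run along the fiber, $(z,r)$
parametrize an annulus in the base, and $r>0$ is the side of $E(n-1)$. At each
height $t$ we have a fiber and a rim torus,
\[
F^t=\{z=0,\ r=t\},\qquad R^t=\{y=0,\ r=t\}.
\]
In these coordinates the building blocks of \cite{FS3} read as follows.

\begin{pr}\label{block}
Let $2\leq g\leq n$. There is a symplectic form on $E(n)$ for which $R^0$ and
the fibers in $N$ are symplectic, and for which $E(n)$ contains:
\begin{enumerate}
\item a linear chain $\Lambda$ of $g-1$ symplectic spheres of squares
$-n,-2,\dots,-2$, which meets $N$ only in the annulus $\{x=0,\ y=\frac12\}$ of
its first sphere, and intersects the fibers positively;
\item a symplectic sphere $S$ of square $-2$, disjoint from $\Lambda$, which
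meets $N$ in the annulus $\{x=\frac12,\ z=\frac12\}$ and intersects $R^0$
positively.
\end{enumerate}
\end{pr}

We recall where these come from. The chain is a section followed by part of the
string of $(-2)$-spheres of \cite{FS1} and \cite[Lemma 2.1]{FS3}. The sphere $S$
is the usual dual of the rim torus (see \cite{GM} and \cite[Section 3.1]{GS}):
it is the annulus in (2), capped at each end by a Lefschetz thimble. It lies in
a $K3$ summand of $E(n)$ that $\Lambda$ enters only along the section. The fiber
sum form is a product on $N$, and $R^0$ and $S$ are Lagrangian for it. A small
perturbation as in \cite[Lemma 1.6]{G} makes them symplectic, while the fibers
and $\Lambda$ remain so.

\begin{lm}\label{tori}
The tori $F^t$ and $R^t$ have the following properties.
\begin{enumerate}
\item $F^t$ misses $S$, and meets $\Lambda$ in one positive transverse point of
the first sphere.
\item For small $|t|$, the torus $R^t$ is symplectic, misses $\Lambda$, and
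meets $S$ in one positive transverse point.
\item $F^s$ and $R^t$ are disjoint if $s\neq t$. The tori $F^t$ and $R^t$ cross
along their intersection, the circle $\{y=z=0,\ r=t\}$. This circle misses
$\Lambda\cup S$ and does not separate $R^t$.
\end{enumerate}
\end{lm}

\begin{proof}
The intersections are read off from the equations. In (2), being symplectic and
the sign of the intersection persist from $t=0$ by continuity. In (3), take
$(u,v,w)=(y,z,r-t)$.
\end{proof}

\section{The Fintushel--Stern manifolds and their representatives}\label{constr}

We first recall the construction of \cite{FS3}, with the summands arranged as in
the review in \cite[Section 4]{V2}. Put
\[
E_1=E(g_1+2),\qquad E_i=E(g_i)\quad(2\leq i\leq m).
\]
Apply Proposition~\ref{block} to $E_i$ with $g=g_i$, and denote the resulting
objects by $F_i^t$, $R_i^t$, $\Lambda_i$, $S_i$. After rescaling the forms, let
$Z$ be the symplectic sum \cite{G} of $E_1,\dots,E_m$ in which $R_{i-1}^0$ is
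identified with $F_i^{1/2}$ for $2\leq i\leq m$, both tori being framed by their
translates in the necks.

Call the fibers $F_i^t$ with $t>0$, together with the tori $R_{i-1}^t$ for small
$t>0$ if $i\geq2$, the \emph{tori of type $i$}. Those that survive in $Z$ all
have the same class $f_i$. The canonical class of $E(n)$ is $n-2$ times the
fiber, and each sum adds two copies of the gluing torus, so that
\begin{equation}\label{KZ}
K_Z=g_1f_1+\dots+g_mf_m.
\end{equation}
(Fibers on opposite sides of $R_i^0$ need not be homologous in $Z$. The side
$r>0$ is the one that appears in \eqref{KZ}, because the summand $E(1)$ on the
other side contributes $K_{E(1)}+[F]=0$.)

For $i\geq2$ the sum joins $S_{i-1}$ to the first sphere of $\Lambda_i$, giving
a chain $\Gamma_i\subset Z$; we also put $\Gamma_1=\Lambda_1$. The $\Gamma_i$
are disjoint chains of symplectic spheres of squares $-(g_i+2),-2,\dots,-2$, of
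length $g_i-1$. The manifold $X=X(g_1,\dots,g_m)$ is obtained by the symplectic
rational blowdown \cite{FS1,Sy} of all of them, which replaces a neighborhood of
each $\Gamma_i$ by a rational homology ball. The sums and the blowdowns take
place in arbitrarily small neighborhoods of the gluing tori and of the chains.
Fintushel and Stern alternate the two operations, but the order is immaterial.

\begin{thr}[Fintushel--Stern \cite{FS3}]\label{fs}
The symplectic manifold $X$ is minimal and simply connected. For each $i$, let
$W_i\subset Z$ be a union of $g_i$ disjoint symplectic tori of type $i$, each of
which meets $\Gamma_1\cup\dots\cup\Gamma_m$ only in one positive transverse
point of the first sphere of $\Gamma_i$. Then, in the blowdown, a small disk
around this point is removed from each torus of $W_i$, and the $g_i$ boundary
circles are joined by a sphere with $g_i$ holes in the rational ball. This gives
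a connected embedded symplectic surface $\Sigma_i\subset X$ of genus $g_i$, and
\[
K_X=[\Sigma_1]+\dots+[\Sigma_m].
\]
\end{thr}

In \cite{FS3} the $W_i$ are chosen disjoint from one another, but the statement
above does not depend on this. Indeed, $\Sigma_i$ is made from $W_i$ by a change
near $\Gamma_i$, where no other $W_j$ is present. Moreover, by \eqref{KZ} the
cohomology classes $K_X$ and $\sum[\Sigma_i]$ agree outside the rational balls.
They therefore agree rationally on $X$, and $H^2(X;\Z)$ has no torsion.

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\delta>0$ so small that every $R_i^\delta$ is symplectic and every
$g_i\delta$ is less than $\frac12$, and set
\begin{align*}
W_1&=F_1^{\delta}\cup F_1^{2\delta}\cup\dots\cup F_1^{g_1\delta},\\
W_i&=R_{i-1}^{\delta}\cup F_i^{\delta}\cup\dots\cup F_i^{(g_i-1)\delta}
\qquad(2\leq i\leq m).
\end{align*}
These tori miss the gluing tori, and we form the sums in neighborhoods thin
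enough to avoid them. By Lemma~\ref{tori}(1) and (2), the $W_i$ satisfy the
hypothesis of Theorem~\ref{fs}.

Since $g_i\geq2$, the fiber $F_i^\delta$ belongs to $W_i$, while $R_i^\delta$
belongs to $W_{i+1}$ for $i<m$. By Lemma~\ref{tori}(3), these two tori cross
along a circle $\gamma_i$ that misses the chains, and there are no other
intersections among the tori. Perform the blowdowns away from the circles. We
obtain surfaces $\Sigma_1,\dots,\Sigma_m\subset X$ of genera $g_1,\dots,g_m$ and
total class $K_X$, which are disjoint except that $\Sigma_i$ crosses
$\Sigma_{i+1}$ along $\gamma_i$. The circle $\gamma_i$ does not separate the
one-holed torus left of $R_i^\delta$, so it does not separate $\Sigma_{i+1}$.

Now treat the circles $\gamma_1,\dots,\gamma_{m-1}$ in this order, inside
disjoint small neighborhoods. At $\gamma_i$, apply Lemma~\ref{sew} to the
connected surface into which $\Sigma_i$ has been turned and to
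$\Sigma'=\Sigma_{i+1}$. Use (2) if $i$ and $i+1$ lie in the same interval $I_j$,
and (1) otherwise. The outcome is an embedded symplectic surface of class $K_X$
with one component for each $I_j$. Joining $\Sigma_{i+1}$ to a component raises
its genus by $g_{i+1}-1$, so the genera are as stated.
\end{proof}

\begin{rk}
Components of genus one, which the question of \cite{FS3} excludes, are handled
in the same way. To add $l\geq1$ of them, sum $X$ with $E(l)$ along $R_m^0$ and
a fiber, with no further blowdown. The canonical class gains $l$ translates of
$R_m^0$. For small $\delta$ we may take these to be the disjoint symplectic tori
$\{y=j\delta,\ r=\delta\}$, $0\leq j<l$, in the neck of $E_m$. Each of them
crosses $F_m^\delta$, and hence $\Sigma_m$, along a circle that does not
separate it. Lemma~\ref{sew} then gives representatives with any number of
components from $1$ to $m+l$.
\end{rk}

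\begin{thebibliography}{ADK}

\bibitem[ADK]{ADK} D. Auroux, S. K. Donaldson, L. Katzarkov,
\emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular
symplectic plane curves}, Math. Ann. 326 (2003), 185--203.

\bibitem[DS]{DS} S. K. Donaldson, I. Smith,
\emph{Lefschetz pencils and the canonical class for symplectic four-manifolds},
Topology 42 (2003), 743--785.

\bibitem[FS1]{FS1} R. Fintushel, R. Stern,
\emph{Rational blowdowns of smooth $4$-manifolds},
J. Differential Geom. 46 (1997), 181--235.

\bibitem[FS2]{FS2} R. Fintushel, R. Stern,
\emph{Symplectic surfaces in a fixed homology class},
J. Differential Geom. 52 (1999), 203--222.

\bibitem[FS3]{FS3} R. Fintushel, R. Stern,
\emph{The canonical class of a symplectic $4$-manifold},
Turkish J. Math. 25 (2001), 137--145.

\bibitem[G]{G} R. Gompf,
\emph{A new construction of symplectic manifolds},
Ann. of Math. 142 (1995), 527--595.

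\bibitem[GM]{GM} R. Gompf, T. Mrowka,
\emph{Irreducible $4$-manifolds need not be complex},
Ann. of Math. 138 (1993), 61--111.

\bibitem[GS]{GS} R. Gompf, A. Stipsicz,
\emph{$4$-manifolds and Kirby calculus},
Graduate Studies in Mathematics 20, Amer. Math. Soc., 1999.

\bibitem[LL]{LL} B.-H. Li, T.-J. Li,
\emph{Circle-sum and minimal genus surfaces in ruled $4$-manifolds},
Proc. Amer. Math. Soc. 135 (2007), 3745--3753.

\bibitem[Sm]{Sm} I. Smith,
\emph{Symplectic submanifolds from surface fibrations},
Pacific J. Math. 198 (2001), 197--205.

\bibitem[Sy]{Sy} M. Symington,
\emph{Symplectic rational blowdowns},
J. Differential Geom. 50 (1998), 505--518.

\bibitem[Ta]{Ta} C. H. Taubes,
\emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to
pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996), 845--918.

\bibitem[V1]{V1} S. Vidussi,
\emph{Nonisotopic symplectic tori in the fiber class of elliptic surfaces},
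J. Symplectic Geom. 2 (2004), 207--218.

\bibitem[V2]{V2} S. Vidussi,
\emph{On the number of components of the symplectic representatives of the
canonical class}, J. Eur. Math. Soc. 9 (2007), 789--800.

\end{thebibliography}

\end{document}
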